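# A Necessary and Sufficient Condition for 2SLS to Average LATEs When There Are Multiple Instruments and Covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** With multiple instruments, the two-stage least squares (2SLS) estimand is routinely read as a convex average of local average treatment effects (LATEs). This reading is known to be correct when the first stage is saturated or correctly specified, but the usual regression on instrument dummies and covariates need be neither. I characterize the designs in which it is correct for every population satisfying the Imbens–Angrist conditions. The characterization uses no data on treatments or outcomes. With saturated controls, it holds for any number of instruments if the covariates change the odds between instrument values by at most a factor of two, and two is sharp. It fails generically when judges rotate across fixed-effect cells, and 2SLS can then have the wrong sign. I propose an estimator that averages LATEs in every design, together with a multiple-LATEs-robust standard error. Finally, with $K$ judges and concentration $o(K^{3/4})$, a sign reversal can be undetectable by any test, although concentration beyond $K^{1/2}$ suffices in the linear model.

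## 1 Introduction

Imbens and Angrist (1994) showed that an instrument identifies the average effect among those whose treatment it changes, the local average treatment effect (LATE). Let $D_i$ be a binary treatment with potential outcomes $Y_{1i}$ and $Y_{0i}$, and let $\rho_i=Y_{1i}-Y_{0i}$. Let the instrument $J_i$ take values $1,\dots,K$, and let $D_i(j)$ be the treatment at value $j$. I call the values *judges*, but they may equally be quarters of birth or arms of an experiment. If judges are randomly assigned and numbered by increasing leniency, two-stage least squares (2SLS) with judge dummies estimates

$$\rho_0=\sum_{j=2}^K\xi_j\,E[\rho_i\mid D_i(j)>D_i(j-1)],\qquad \xi_j\ge0,\quad\sum_j\xi_j=1.\tag{1.1}$$

Lee (2018) observed that the moment condition fails at this estimand and supplied the correct standard error. Later work extends inference to many or weak instruments (Evdokimov and Kolesár, 2018; Yap, 2024; Vestre, 2026). The causal content of these methods comes from (1.1).

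In applications, the judge is usually random only given covariates $X_i$, such as court-by-month cells. The first stage is then

$$D_i=\sum_j\pi_j1\{J_i=j\}+W_i'\delta+u_i,\tag{1.2}$$

where the controls $W_i$ are functions of $X_i$. There are two standard ways to recover (1.1). Angrist and Imbens (1995) interact every judge dummy with every cell, which multiplies the number of instruments. Alternatively, one assumes that (1.2) is the true conditional mean, which even a probit model violates. Lee (2018, Section 3) notes this gap in one of his applications and appeals to an approximation argument.

I determine exactly when neither device is needed, and what can be done otherwise. There are four main findings.

1. Any 2SLS specification averages LATEs in every population if and only if the residualized instruments have mean zero given $X_i$ and form obtuse or right angles across different judges. Otherwise the estimand can be negative when every individual effect is positive.
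2. For (1.2) with saturated controls, the angle condition holds whenever all assignment odds ratios are at most two. The constant does not depend on $K$ and cannot be improved. When judges rotate across cells, the condition fails for almost all caseloads.
3. An estimator built from comparisons of two judges at a time averages LATEs in every design. It gives up nothing asymptotically if the linear model is true and pairs of judges meet often enough.
4. With many weak instruments, a causal guarantee has a cost that no procedure avoids. A linear model with effect one can be indistinguishable from populations in which nobody benefits, even when jackknife estimators are consistent in the linear model.

The closest paper is Blandhol, Bonney, Mogstad, and Torgovitsky (2026). They show that the mean-zero requirement, which they call rich covariates, is necessary, and that omitted interactions can cause negative weights. Their sufficient condition, a monotonicity-correct first stage, involves the unknown propensity score, as do the weights in Heckman and Vytlacil (2005). My condition involves only the assignment process, and it does not require the first stage to rank the judges correctly.

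Słoczyński (2020) and Boot and Nibbering (2024) study covariates with a binary instrument. Mogstad, Torgovitsky, and Walters (2021) weaken monotonicity, and Chow and Kasahara (2026) study the choice of GMM weight matrix. The mechanism behind my negative results is the contamination bias of Goldsmith-Pinkham, Hull, and Kolesár (2024), operating in the first stage. To my knowledge, the four findings above are new.

Section 2 gives the characterization and its consequences. Section 3 proposes the estimator, and Section 4 gives the lower bounds on instrument strength. Section 5 concludes. All propositions are proved in the appendix.

## 2 Design condition for 2SLS

I maintain the conditions of Imbens and Angrist (1994), with independence imposed given the covariates.

**Assumption 1.** (i) Given $X_i$, the judge $J_i$ is independent of $(Y_{0i},Y_{1i},D_i(1),\dots,D_i(K))$, and the potential outcomes have finite second moments. (ii) For every $j$ and $k$, either $D_i(j)\ge D_i(k)$ for all $i$, or $D_i(j)\le D_i(k)$ for all $i$.

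The ordering of the judges is unknown. The *design* is the distribution of $(J_i,X_i)$. Write $q_j(x)=P(J_i=j\mid X_i=x)$ and $\bar q_j=P(J_i=j)>0$. A *population* is any conditional distribution of the potential outcomes and treatments that satisfies Assumption 1.

A specification consists of instruments $Z_i=z(J_i,X_i)$ and controls $W_i=w(X_i)$. Both have finite second moments, and $W_i$ includes a constant. Let $\tilde Z_i=\tilde z(J_i,X_i)$ be the residual from projecting $Z_i$ on $W_i$, and let $Q=E[\tilde Z_i\tilde Z_i']$ and $b=E[\tilde Z_iD_i]$. For $b\ne0$, consider

$$\rho_0=\frac{b'A\,E[\tilde Z_iY_i]}{b'Ab},\tag{2.1}$$

where $A$ is symmetric, depends only on the design, and is positive definite on the range of $Q$. The 2SLS estimand has $A=Q^+$, the Moore–Penrose inverse.

**Definition 1.** A specification is *convex* in a design if, in every population with $b\neq0$, we have $\rho_0=E[\omega_i\rho_i]/E[\omega_i]$ for weights $\omega_i\ge0$ that vanish for always-takers and never-takers. It is *sign-reversing* if some population has $\rho_i>0$ for all $i$ and $\rho_0<0$.

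Let $\mathcal S_j$ be the support of $\tilde Z_i$ given $J_i=j$.

**Proposition 1.** *A specification is convex if and only if*

$$E[\tilde Z_i\mid X_i]=0\tag{R}$$

*and*

$$u'Av\le0\quad\text{for all }u\in\mathcal S_j,\ v\in\mathcal S_k,\ j\ne k.\tag{O}$$

*If either condition fails, the specification is sign-reversing.*

Under (R), the weights are

$$\omega_i=\sum_jq_j(X_i)\,b'A\tilde z(j,X_i)\,D_i(j).\tag{2.2}$$

They depend only on the covariates and the compliance type, so a convex estimand is an average of covariate-specific LATEs.

For 2SLS, the sample version of (O) is easy to check. Form the projection matrix of the residualized instruments. Its $(i,i')$ entry must be nonpositive whenever $i$ and $i'$ have different judges.

The classical results are special cases. With dummies and no covariates, $u'Q^+v=-1$, which gives (1.1). With a fully saturated first stage, $u'Q^+v$ equals $-1/P(X_i=x)$ within cell $x$ and zero across cells. The *two-boys* and *two-girls* instruments of Angrist and Evans (1998) satisfy (O) whenever (R) holds and $X_i$ includes the sex of the first child, because they then vary in disjoint subsamples.

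Now consider the *noninteracted* specification (1.2), and suppose (R) holds, as it does when $W_i$ saturates $X_i$. With $e_j$ the $j$th unit vector,

$$\tilde z(j,x)=e_j-q(x),\qquad Q=E[V(q(X_i))],\qquad V(q)=\operatorname{diag}(q)-qq'.$$

I cover three choices of $A$:

- 2SLS, with $A=Q^+$;
- the leniency measure, which uses the judge's mean residualized treatment as a single instrument, with $A=\operatorname{diag}(\bar q)^{-1}$;
- ridge first stages, with $A=(Q+\lambda\operatorname{diag}(\bar q))^{-1}$ for some $\lambda>0$.

Define the largest assignment odds ratio $\Lambda$ as the smallest constant such that

$$q_jr_k\le\Lambda\,q_kr_j\quad\text{for all }j,k\text{ and all }q,r\text{ in the support of }q(X_i).\tag{2.3}$$

Unconditional random assignment corresponds to $\Lambda=1$.

**Proposition 2.** *If $\Lambda\le2$, then 2SLS, the leniency measure, and every ridge first stage are convex, for any $K$ and any covariate distribution. For every $\Lambda>2$, each of them is sign-reversing in some design with three judges, two cells, and that value of $\Lambda$.*

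No restriction is placed on how the first stage varies with the covariates beyond Assumption 1. Consider the design of Angrist and Krueger (1991) with three quarter-of-birth instruments and year-of-birth dummies, in which the treatment is ordered (see Remark 1). Interactions are unnecessary for convexity unless the odds between two quarters more than double from one cohort to another.

Leniency designs are at the other extreme, because a judge is typically absent from most cells. Let $X_i$ take finitely many values, with cell fixed effects as controls. The *roster* is the bipartite graph that joins judge $j$ to cell $x$ when the caseload $m_{jx}=P(J_i=j,X_i=x)$ is positive. I take it to be connected, since components can be treated separately. Call the roster *closed* if, whenever a judge and a cell lie on a common cycle, that judge serves in that cell.

**Proposition 3.** *(i) If the roster is not closed, then noninteracted 2SLS is sign-reversing for Lebesgue-almost all caseloads on that roster. The reversal can be produced by a probit first stage $P(D_i(j)=1\mid X_i=x)=\Phi(\theta_j+c_x)$ and effects that are constant within cells.*

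*(ii) If the roster is closed, then noninteracted 2SLS is convex on a nonempty open set of caseloads.*

Staggered tenures are enough to trigger part (i). For instance, the roster with cells $\{1,2\}$, $\{1,2,3\}$, and $\{2,3\}$ is not closed.

For a numerical example, take three equal cells $\{1,2\}$, $\{2,3\}$, and $\{1,3\}$, each split equally between its judges. Let judge 1 be the most lenient and judge 3 the least. Suppose the two judges' treatment rates differ by .1, .6, and .1 in the three cells. The fitted differences are $-.1$, $.4$, and $.3$, so the three LATEs receive weights $-1/26$, $24/26$, and $3/26$. If they equal .9, .03, and .03, then $\rho_0<0$.

**Remark 1 (Ordered treatments).** Suppose $D_i$ takes finitely many ordered values. Under Assumption 1(ii), the sets $\{j:D_i(j)\ge t\}$ are nested across both $i$ and $t$. Applying the proof to each step $t$ shows that (R) and (O) give nonnegative weights on the effects of all steps. Necessity already holds with two treatment values. Propositions 1–3 therefore carry over to the average causal response.

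**Remark 2 (Noisy decisions).** The positive results need only that the probabilities $P(D_i(j)=1\mid X_i,Y_{0i},Y_{1i})$ have a common ordering in $j$, a form of the stochastic monotonicity of Small et al. (2017). Comparing these probabilities with one uniform draw gives a population that satisfies Assumption 1 and has the same joint distribution of $(J_i,X_i,D_i,Y_{0i},Y_{1i})$.

## 3 Weighted Averages of Pairwise LATEs

When the first stage is correctly specified, 2SLS averages comparisons between pairs of judges (see Goldsmith-Pinkham, Hull, and Kolesár, 2025). Negative weights arise when the fitted difference between two judges, which also draws on their comparisons with third judges, has the wrong sign. This suggests using only direct comparisons.

For $j<k$, write $q_j=q_j(X_i)$ and define

$$w_{jk}=E[q_jq_k],\qquad d_{jk}=E[q_jq_k\{D_i(j)-D_i(k)\}],\qquad y_{jk}=E[q_jq_k\{D_i(j)-D_i(k)\}\rho_i].$$

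The last two are weighted within-cell differences in mean treatments and mean outcomes, so they are identified. Summing over pairs with $w_{jk}>0$, let

$$S_P=\sum_{j<k}\frac{d_{jk}^2}{w_{jk}},\qquad \rho_P=\frac1{S_P}\sum_{j<k}\frac{d_{jk}\,y_{jk}}{w_{jk}},\qquad S_A=b'Q^+b.$$

Here $S_A$ is the variance explained by the judge dummies in (1.2). Call the first stage *additive* if $E[D_i\mid J_i,X_i]=a_{J_i}+c(X_i)$.

**Proposition 4.** *Let Assumption 1 and (R) hold for the noninteracted specification, with $S_A>0$.*

*(i) In every design, $\rho_P$ is a convex average of the LATEs $y_{jk}/d_{jk}$.*

*(ii) If the first stage is additive, $\rho_P$ equals the 2SLS estimand.*

*(iii) The total negative weight of 2SLS satisfies*

$$\frac{E[\max(-\omega_i,0)]}{E[\omega_i]}\le\frac12\left(\sqrt{S_P/S_A}-1\right),$$

*and no smaller function of $S_P/S_A$ is a valid bound in all designs.*

Part (iii) lets a researcher who keeps 2SLS bound the problem using the first stage alone. In the numerical example, $\rho_P$ has weights $1/38$, $36/38$, and $1/38$, and the bound is about .10.

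I next turn to estimation with many judges and many small cells, where saturating the first stage is least attractive. All probability statements below are conditional on the covariates and assignments.

**Assumption 2.** The sample consists of $G$ independent cells. Within a cell, all units have the same distribution of potential outcomes and treatments. Assumption 1(ii) holds with one ordering for all cells. Cell sizes and absolute potential outcomes are bounded by a constant $M$. The judges, the assignments, and the distributions may change with $G$.

Dependence within cells is allowed. Let judge $j$ have $n_{gj}$ of the $n_g$ cases in cell $g$. For a pair $e=(j,k)$ that meets in cell $g$, let $w_{ge}=n_{gj}n_{gk}/n_g$. Let $\Delta D_{ge}$ and $\Delta Y_{ge}$ be the differences between the two judges' means in that cell.

I use the $N$ pairs that meet in at least two cells. Sums below run over these pairs and the cells where they meet, and $w_e=\sum_gw_{ge}$. As in cluster jackknife estimators (Frandsen, Leslie, and McIntyre, 2025), the instrument for each cell is built from the other cells:

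$$\hat s_{ge}=\sum_{h\ne g}\frac{w_{he}\Delta D_{he}}{w_e-w_{ge}},\qquad \hat S=\sum_{g,e}w_{ge}\hat s_{ge}\Delta D_{ge},\qquad \hat\rho=\frac1{\hat S}\sum_{g,e}w_{ge}\hat s_{ge}\Delta Y_{ge}.\tag{3.1}$$

With residuals $\hat R_{ge}=\Delta Y_{ge}-\hat\rho\Delta D_{ge}$, the standard error is $se=(\sum_g\hat\psi_g^2)^{1/2}/|\hat S|$, where

$$\hat\psi_g=\sum_ew_{ge}\left\{\hat s_{ge}\hat R_{ge}+\hat t_{ge}(\Delta D_{ge}-\hat s_{ge})\right\},\qquad \hat t_{ge}=\sum_{h\ne g}\frac{w_{he}\hat R_{he}}{w_e-w_{he}}.\tag{3.2}$$

The term with $\hat t_{ge}$ plays the role of the correction in Lee (2018). It accounts for estimating the weights when the LATEs differ.

Let $d_{ge}$, $y_{ge}$, and $s_{ge}$ be the means of $\Delta D_{ge}$, $\Delta Y_{ge}$, and $\hat s_{ge}$. The concentration parameter and the estimand are

$$S=\sum_{g,e}w_{ge}s_{ge}d_{ge},\qquad \rho_G=\frac1S\sum_{g,e}w_{ge}s_{ge}y_{ge}.$$

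Let $R_{ge}=\Delta Y_{ge}-\rho_G\Delta D_{ge}$, with mean $r_{ge}$, and let $t_{ge}$ be $\hat t_{ge}$ with $r_{he}$ in place of $\hat R_{he}$. Define $\psi_g$ by removing the hats in (3.2), and let $\Omega=\sum_g\operatorname{Var}(\psi_g)$.

**Proposition 5.** *Let Assumption 2 hold with $S>0$.*

*(i) The estimand $\rho_G$ is a convex average of the cell-specific LATEs $y_{ge}/d_{ge}$.*

*(ii) If $S/\sqrt N\to\infty$, then $\hat\rho-\rho_G=O_p(\sqrt{S+N}/S)\to_p0$.*

*(iii) If $\Omega/N\to\infty$, then $S(\hat\rho-\rho_G)/\sqrt\Omega\to_dN(0,1)$. The interval $\hat\rho\pm z_{1-\alpha/2}\,se$ has asymptotic coverage at least $1-\alpha$, with equality if the LATEs coincide.*

*(iv) Suppose in addition that the LATEs coincide, the first stage is additive, and every pair that meets does so at least twice. Then $\hat\rho$ is asymptotically equivalent to the infeasible fixed-effects IV estimator that uses the true leniency $a_{J_i}$.*

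The effective number of instruments is $N$, which is at most $K(K-1)/2$ however many cells there are. It is of order $K$ if each judge has a bounded number of colleagues.

## 4 Instrument Strength

In the linear model with constant effects, the effect can be learned once the concentration parameter grows faster than $\sqrt K$ (Mikusheva and Sun, 2022). Proposition 5 asks for $\sqrt N$, which may be much larger. This section shows that a cost is unavoidable.

In the *round-robin design*, $K$ is even, every pair of judges meets in two cells, and each cell has one case for each of its two judges.

**Proposition 6.** *All populations below satisfy Assumption 2 and have independent observations and binary observed outcomes.*

*(i) Take any sequence of designs with two judges per cell, and any $S^*\to\infty$ with $S^*/\sqrt N\to0$. There are two mixtures of populations with $S\ge S^*$, one with $\rho_i\equiv1$ and one with $\rho_i\equiv-1$, whose sample distributions have total variation distance tending to zero.*

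*(ii) Take the round-robin design and any positive $S=o(K^{3/4})$. There is a population with an additive first stage, $\rho_i\equiv1$, and concentration $S$. There is also a mixture of populations with $\rho_i\le0$ for all $i$. The two sample distributions have total variation distance tending to zero.*

By part (i), the condition $S/\sqrt N\to\infty$ cannot be weakened in any design with two judges per cell.

Part (ii) addresses the hope that a procedure could do better when the linear model happens to be true. Take $K^{1/2}\ll S\ll K^{3/4}$. Any estimator that is consistent in the linear model at this strength also converges to one under the mixture, where nobody benefits from treatment. Every diagnostic has the same asymptotic rejection rate in the two cases. This includes the J test, tests of monotonicity, and tests of first-stage additivity. Hence a test of $\rho_i\le0$ that is valid under the LATE assumptions has no asymptotic power against this constant effect beyond its size.

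In the round-robin design, Proposition 5 gives consistency when $S/K\to\infty$. I do not determine the exact threshold for additive alternatives, which lies between $K^{3/4}$ and $K$.

## 5 Conclusion

Whether 2SLS is guaranteed to average LATEs can be decided from the assignment process alone. With saturated controls, the usual noninteracted regression is safe when assignment odds vary by at most a factor of two. With rotating judges it is generically unsafe, and with many weak instruments the failure may leave no trace in the data. I recommend checking (O). If it holds, 2SLS with the standard error of Lee (2018) has its usual interpretation. If it fails, one can bound the negative weight by Proposition 4 or report the pairwise estimator (3.1).

## Appendix

## A Proofs of Propositions

### Proposition 1

Let $T_i=\{j:D_i(j)=1\}$, $\zeta_j(x)=q_j(x)\tilde z(j,x)$, and $\zeta_T=\sum_{j\in T}\zeta_j$. By Assumption 1, any two of the sets $T_i$ are nested, and $b=E[\zeta_{T_i}(X_i)]$.

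*Sufficiency.* Condition (R) says that $\sum_j\zeta_j(X_i)=0$. It gives $E[\tilde Z_iY_{0i}]=0$, and so $E[\tilde Z_iY_i]=E[\zeta_{T_i}(X_i)\rho_i]$. Thus $\rho_0=E[\omega_i\rho_i]/E[\omega_i]$ with $\omega_i=b'A\zeta_{T_i}(X_i)$, which is (2.2). This weight vanishes if $T_i$ is empty or contains every judge.

For almost every $x$, the vector $\zeta_j(x)$ is zero or a positive multiple of a point of $\mathcal S_j$. If $T\subseteq T'$, then (R) and (O) give

$$\zeta_T(x)'A\zeta_{T'}(x')=-\sum_{j\in T}\sum_{k\notin T'}\zeta_j(x)'A\zeta_k(x')\ge0,$$

because $j\ne k$ in every term. The case $T'\subseteq T$ is symmetric. Now $\omega_i$ is the average of $\zeta_{T_i}(X_i)'A\zeta_{T_{i'}}(X_{i'})$ over an independent unit $i'$. Hence $\omega_i\ge0$.

*Failure of (R).* Some set $B$ has $E[\tilde Z_i1_B(X_i)]\ne0$. Let $D_i(j)=1_B(X_i)$ for all $j$, $Y_{0i}=-2\cdot1_B(X_i)$, and $\rho_i=1$. Then $b\neq 0$ and $Y_i=-D_i$, so $\rho_0=-1$.

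*Failure of (O) when (R) holds.* Let $u\in\mathcal S_j$ and $v\in\mathcal S_k$ satisfy $j\ne k$ and $u'Av>0$. Let $B$ be the set of $x$ for which $\tilde z(j,x)$ is in a small ball around $u$, and define $B'$ in the same way from $k$ and $v$. Then

$$\alpha=E[1_B(X_i)\zeta_j(X_i)]\quad\text{and}\quad\gamma=E[1_{B'}(X_i)\zeta_k(X_i)]$$

satisfy $\alpha'A\gamma>0$. For $\varepsilon\le1/2$, construct a population with $Y_{0i}=0$ and three types:

- with probability $\varepsilon1_B(X_i)$, only judge $j$ treats the unit, and $\rho_i=1$;
- with probability $1_{B'}(X_i)/2$, every judge except $k$ treats the unit, and $\rho_i=\eta>0$;
- otherwise no judge treats the unit, and $\rho_i=\eta$.

The sets $T_i$ are nested. By (R), the numerator of (2.1) is

$$(\varepsilon\alpha-\gamma/2)'A(\varepsilon\alpha-\eta\gamma/2).\tag{A.1}$$

At $\eta=0$ this equals $\varepsilon^2\alpha'A\alpha-\varepsilon\alpha'A\gamma/2$, which is negative for small $\varepsilon$. It remains negative for small $\eta>0$. In particular $b\neq0$, so the denominator is positive and $\rho_0<0$. A sign-reversing specification cannot be convex. ∎

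### Proposition 2

Let $\mathcal C$ be the convex hull of the support of $q(X_i)$. It is compact. Inequality (2.3) is bilinear, so it holds on $\mathcal C$. Together with $\bar q>0$, it forces every point of $\mathcal C$ to have positive coordinates.

Fix $j$ and $q\in\mathcal C$. I first show that a positive multiple $a$ of $A(e_j-q)$ solves

$$E[V(U)]\,a=e_j-q\tag{A.2}$$

for some random vector $U\in\mathcal C$. For 2SLS, take $U=q(X_i)$. For the leniency measure, take $U=\bar q$. For the ridge, summing the coordinates of $(Q+\lambda\operatorname{diag}(\bar q))a=e_j-q$ gives $\bar q'a=0$, so $(Q+\lambda V(\bar q))a=e_j-q$. Then take $U=q(X_i)$ with probability $1/(1+\lambda)$ and $U=\bar q$ otherwise, and rescale $a$.

To verify (O), it suffices to show that $a_k\le r'a$ for all $k\ne j$ and all $r\in\mathcal C$. Let $r$ minimize $r'a$ over $\mathcal C$. Adding a constant to every coordinate of $a$ changes neither (A.2) nor the claim, so assume $r'a=0$. Then $B=U'a\ge0$. With $\bar u=E[U]$, (A.2) reads

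$$\bar u_la_l=E[U_lB]+1\{l=j\}-q_l,\qquad l=1,\dots,K.\tag{A.3}$$

Suppose that $a_k>0$ for some $k\ne j$. Then (A.3) gives $E[U_kB]>q_k$. By (2.3), $U_l\ge U_kq_l/(\Lambda q_k)$, so $E[U_lB]>q_l/\Lambda$ for every $l$. Substituting in (A.3),

$$\bar u_la_l>-(1-1/\Lambda)q_l\quad(l\ne j),\qquad \bar u_ja_j\ge1-q_j.$$

Using (2.3) again, $r_l/\bar u_l\le\Lambda r_j/\bar u_j$. Therefore

$$0=\sum_l\frac{r_l}{\bar u_l}\,\bar u_la_l>\frac{r_j}{\bar u_j}\Big\{(1-q_j)-(\Lambda-1)\sum_{l\ne j}q_l\Big\}=\frac{r_j}{\bar u_j}(1-q_j)(2-\Lambda).$$

This is impossible if $\Lambda\le2$. Hence (O) holds, and Proposition 1 applies.

For sharpness, let one cell have assignment vector $q=(\varepsilon,\varepsilon,1-2\varepsilon)'$. Let a second cell, of probability $\eta$, have $r=(\varepsilon',\varepsilon',1-2\varepsilon')'$, where

$$\frac{\varepsilon'}{1-2\varepsilon'}=\frac1\Lambda\cdot\frac{\varepsilon}{1-2\varepsilon}.$$

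The largest odds ratio is $\Lambda$. As $\eta\to0$, for each choice of $A$, the product $(e_1-r)'A(e_2-r)$ converges to a positive multiple of

$$\sum_l\frac{(e_1-r)_l(e_2-r)_l}{q_l}=-\frac{2\varepsilon'}{\varepsilon}+\frac{2\varepsilon'^2}{\varepsilon}+\frac{(1-2\varepsilon')^2}{1-2\varepsilon}.$$

As $\varepsilon\to0$, this tends to $1-2/\Lambda>0$. So (O) fails for suitably small $\varepsilon$ and $\eta$. ∎

### Proposition 3

I treat the roster as an electrical network with conductances $m_{jx}$. Graph methods for fixed effects are used for other purposes by Jochmans and Weidner (2019).

Write $m_x=\sum_jm_{jx}$. Fix an edge $(j,x)$, and let $a=Q^+(e_j-q(x))$ and $\kappa(k,y)=a_k-q(y)'a$. Condition (O) says that $\kappa(k,y)\le0$ for every choice of $(j,x)$ and every edge $(k,y)$ with $k\neq j$.

Define potentials $v(k)=a_k$ on judges and $v(y)=q(y)'a-1\{y=x\}/m_x$ on cells. Then

$$\kappa(k,y)=v(k)-v(y)-1\{y=x\}/m_x.\tag{A.4}$$

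The currents $m_{ky}\{v(k)-v(y)\}$ sum to $1\{y=x\}$ over $k$. They sum to $(Qa)_k+q_k(x)=1\{k=j\}$ over $y$. So they form the unit electrical current from $j$ to $x$.

I use Kirchhoff's theorem (Bollobás, 1998, Section II.1). Give each spanning tree a weight equal to the product of its conductances. The current along an oriented edge is the signed total weight of the trees whose path from $j$ to $x$ uses that edge, divided by the total weight of all trees. The sign records the direction in which the path uses the edge.

*(i)* Take a cycle through a cell $x$ and a judge $k$ with $m_{kx}=0$. Let $j$ be a neighbor of $x$ on the cycle, and let $y$ be a neighbor of $k$ on it. Deleting the edge $(j,x)$ leaves a path from $j$ to $x$ through $(k,y)$, and this path extends to a spanning tree. Distinct trees give distinct monomials. So the numerator in Kirchhoff's formula for $(k,y)$ is a nonzero homogeneous polynomial in the caseloads, and it is nonzero almost everywhere.

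The currents leaving $k$ sum to zero. Hence, for almost all caseloads, a positive current flows from $k$ to some cell $x'$. Since $m_{kx}=0$, we have $x'\ne x$, and (A.4) gives $\kappa(k,x')>0$.

For the probit population, let $D_i(l)=1\{\theta_l+c_{X_i}\ge V_i\}$ with $V_i$ standard normal. Set $\theta_j=t$, $\theta_k=-t$, and $\theta_l=0$ otherwise. Set $c_x=-t+\Phi^{-1}(\varepsilon)$, $c_{x'}=t$, and $c_y=-2t$ otherwise. As $t\to\infty$, judge $l$'s treatment rate tends to $\varepsilon1\{l=j\}$ in cell $x$, to $1-1\{l=k\}/2$ in cell $x'$, and to zero elsewhere.

Let $Y_{0i}=0$, with $\rho_i=1$ in cell $x$ and $\rho_i=\eta$ elsewhere. The numerator of (2.1) tends to (A.1), with $\alpha=m_{jx}(e_j-q(x))$ and $\gamma=m_{kx'}(e_k-q(x'))$. It is therefore negative for suitable $\varepsilon$, $\eta$, and finite $t$.

*(ii)* Decompose the roster into blocks, that is, bridges and maximal 2-connected subgraphs. Any two vertices of a 2-connected graph lie on a common cycle, so every block of a closed roster is complete bipartite. By Kirchhoff's theorem, the current from $j$ to $x$ stays in the block containing $(j,x)$. Thus (A.4) is nonpositive on all edges outside that block, for any caseloads.

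Within each block take $m_{ky}=\alpha_k\beta_y$, with $\sum_k\alpha_k=1$ and $\sum_y\beta_y=B$. Up to a constant, the potentials are

$$v(k)=\frac{1\{k=j\}}{\alpha_jB},\qquad v(y)=\frac1B-\frac{1\{y=x\}}{\beta_x}.$$

So $\kappa(k,y)<0$ on the edges of the block with $k\ne j$, provided that

$$1/\beta_x-1/B<1/m_x.\tag{A.5}$$

Add the blocks one at a time, each sharing one vertex with the union of the earlier ones. A new cell has $m_x=\beta_x$ and satisfies (A.5). If the shared vertex is a cell $x$, give it $\beta_x=\varepsilon$ in the new block, and give the other cells of that block, if any, total mass $\varepsilon^3$. The left side of (A.5) is then at most $\varepsilon$. For small $\varepsilon$, the new inequality holds and the earlier ones persist.

Finally, normalize the total mass to one. The within-block inequalities are strict, so they hold on an open set. ∎

### Proposition 4

By monotonicity, $D_i(j)-D_i(k)$ has one sign for all $i$. Hence $y_{jk}/d_{jk}$ is the average effect among those whom $j$ and $k$ treat differently, weighted by $q_jq_k$. If $d_{jk}=0$, then $y_{jk}=0$. The weights $d_{jk}^2/(w_{jk}S_P)$ are nonnegative and sum to one, which proves (i). That $S_P\geq S_A>0$ follows from the last display of this proof.

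For any vectors $f$ and $g$,

$$f'V(q)g=\sum_{j<k}q_jq_k(f_j-f_k)(g_j-g_k).\tag{A.6}$$

With $\pi=Q^+b$, this gives

$$\omega_i=\sum_{j<k}q_jq_k(\pi_j-\pi_k)\{D_i(j)-D_i(k)\},\qquad E[\omega_i]=S_A=\sum_{j<k}w_{jk}(\pi_j-\pi_k)^2,$$

and so $\rho_0=\sum_{j<k}(\pi_j-\pi_k)y_{jk}/S_A$. Under additivity, $b=Qa$. Then $\pi_j-\pi_k=a_j-a_k=d_{jk}/w_{jk}$ whenever $w_{jk}>0$, which proves (ii).

For (iii), monotonicity and the Cauchy–Schwarz inequality give

$$S_A+2E[\max(-\omega_i,0)]=E|\omega_i|\le\sum_{j<k}|\pi_j-\pi_k|\,|d_{jk}|\le\sqrt{S_AS_P}.$$

For sharpness, fix $c\in(0,1)$ and use the cells $\{1,2\}$, $\{2,3\}$, and $\{1,3\}$, each split equally. Let $w_{12}=\varepsilon(1-c)$ and $w_{23}=\varepsilon(1+c)$. Let the differences in treatment rates be $\tau>0$, $\tau$, and zero. As $\varepsilon\to0$, we have $\pi_1-\pi_3=O(\varepsilon)$ and $\pi_2-\pi_1\to c\tau$. Hence $S_P/S_A\to1/c^2$, and the negative weight tends to $(1/c-1)/2$. Rescaling the first rate difference slightly, or adjusting $c$, attains any given ratio above one along this sequence. ∎

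### Proposition 5

Below, $C$ denotes constants that depend only on $M$. Let $G_e\ge2$ be the number of cells in which pair $e$ meets. Each cell contains at most $M^2$ pairs, and $1/M\le w_{ge}\le M$.

For a given $e$, all $d_{ge}$ have the same sign, so $s_{ge}d_{ge}\ge0$. If $d_{ge}\neq0$, then $y_{ge}/d_{ge}$ is a LATE, and otherwise $y_{ge}=0$. This proves (i). It also gives $|\rho_G|\le2M$, $|r_{ge}|\le C|d_{ge}|$, and $|t_{ge}|\le C|s_{ge}|$.

Let $c_{ghe}=w_{ge}w_{he}/(w_e-w_{ge})$ for $g\ne h$. It lies between $1/(CG_e)$ and $C/G_e$. Since $|d_{ge}|\le1$,

$$\sum_{g,e}s_{ge}^2\le C\sum_e\Big(1+\frac1{G_e}\sum_{g\ne h}d_{ge}d_{he}\Big)\le C(N+S).\tag{A.7}$$

Because $\sum_{g,e}w_{ge}s_{ge}r_{ge}=0$, expanding around the means gives

$$\hat S(\hat\rho-\rho_G)=\sum_e\sum_{g\ne h}c_{ghe}R_{ge}\Delta D_{he}=\sum_g(\psi_g-E\psi_g)+\sum_{g\ne h}F_{gh},$$

where

$$F_{gh}=\sum_ec_{ghe}(R_{ge}-r_{ge})(\Delta D_{he}-d_{he}).$$

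The $F_{gh}$ have mean zero and are uncorrelated across different unordered pairs of cells. So their sum has variance at most $C\sum_e\sum_{g\ne h}c_{ghe}^2\le CN$. By (A.7), $\Omega\le C(S+N)$. The same expansion for $\hat S$ gives $E\hat S=S$ and $\operatorname{Var}(\hat S)\le C(S+N)$. If $S/\sqrt N\to\infty$, then $\hat S/S\to_p1$, and (ii) follows.

Now let $\Omega/N\to\infty$. Then $\Omega\to\infty$ and $S/N\to\infty$. The $\psi_g$ are independent and bounded, so the Lindeberg theorem applies to their centered sum. The sum of the $F_{gh}$ is $o_p(\sqrt\Omega)$. This proves asymptotic normality.

For the standard error, let $\tilde t_{ge}$ and $\hat u_{ge}$ be $\hat t_{ge}$ with $\hat R_{he}$ replaced by $R_{he}$ and by $\Delta D_{he}$, respectively. Then $\hat t_{ge}=\tilde t_{ge}-(\hat\rho-\rho_G)\hat u_{ge}$, and

$$|\hat\psi_g-\psi_g|\le C\sum_e\Big\{|\hat s_{ge}-s_{ge}|+|\tilde t_{ge}-t_{ge}|+|\hat\rho-\rho_G|\,(|\hat s_{ge}|+|\hat u_{ge}|)\Big\}.$$

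Each of $\hat s_{ge}$, $\tilde t_{ge}$, and $\hat u_{ge}$ has variance at most $C/G_e$, and $|E\hat u_{ge}|\le C|s_{ge}|$. By (A.7) and (ii),

$$\sum_g(\hat\psi_g-\psi_g)^2=O_p\big(N+(S+N)^2/S^2\big)=o_p(\Omega).$$

The sum $\sum_g\psi_g^2$ has mean $\Omega^*=\Omega+\sum_g(E\psi_g)^2$ and variance at most $C\Omega^*$. Hence $\sum_g\hat\psi_g^2/\Omega^*\to_p1$. Coverage follows from $\Omega^*\ge\Omega$. If the LATEs coincide, then $r_{ge}=t_{ge}=0$, so $E\psi_g=0$ and $\Omega^*=\Omega$. This proves (iii).

Under the conditions of (iv), $s_{ge}=a_j-a_k$ for $e=(j,k)$. Let $\tilde a_i$ be $a_{J_i}$ minus its cell mean. Applying (A.6) within cells,

$$\sum_g\psi_g=\sum_i\tilde a_i(Y_i-\rho_GD_i),\qquad S=\sum_i\tilde a_i^2.$$

The denominator $\sum_i\tilde a_iD_i$ of the infeasible estimator has mean $S$ and variance at most $CS$. So both estimators equal $\rho_G+\sum_g\psi_g/S+o_p(\sqrt\Omega/S)$. ∎

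### Proposition 6

I use the second moment method for mixtures (Ingster and Suslina, 2003). Total variation tends to zero whenever the $\chi^2$ divergence does.

Let $P_*$ be the uniform distribution of $(Y,D)$ on $\{0,1\}^2$. With $\delta_{(y,d)}$ a point mass, define the signed measures

$$\nu_+=\delta_{(1,1)}-\delta_{(0,0)},\qquad \nu_-=\delta_{(0,1)}-\delta_{(1,0)},\qquad \nu_0=(\nu_++\nu_-)/2.$$

Suppose that, in a cell with two judges, the stricter judge's cases have law $P$ and the other judge's cases have law $P+\theta\nu$. Here $\theta\geq0$ and $\nu\in\{\nu_+,\nu_-,\nu_0\}$. These laws arise from the following population:

- Always-takers are given by $P$ on $\{D=1\}$.
- Never-takers are given by $P+\theta\nu$ on $\{D=0\}$.
- Compliers have mass $\theta$. Their $(Y_{0i},Y_{1i})$ is $(0,1)$ for $\nu_+$ and $(1,0)$ for $\nu_-$. For $\nu_0$, they have $Y_{0i}=Y_{1i}$ uniform on $\{0,1\}$.

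The effects of always-takers and never-takers can be set to any value in $[-1,1]$. Given an ordering of all judges, let the compliers be treated by exactly those who are at least as lenient as the cell's more lenient judge. Assumption 1(ii) then holds.

*(i)* Let lower-numbered judges be more lenient. Make each of the $N$ pairs active independently with probability $p=32MS^*/N$. In the cells of an active pair $e$, give the lower-numbered judge's cases the law $P_*+\nu_\pm/(4\sqrt{G_e})$, with one choice of sign for each mixture. All other cases have law $P_*$.

Each active pair contributes at least $1/(16M)$ to $S$. So $S\ge S^*$ with probability tending to one, and conditioning on this event changes the mixture by $o(1)$.

Relative to $P_*$, a perturbed case has $\chi^2$ divergence $1/(2G_e)$, and a pair has at most $MG_e$ such cases. Relative to the law under which every case follows $P_*$, each unconditioned mixture therefore has

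$$1+\chi^2\le(1+p^2e^{M/2})^N\to1.$$

The triangle inequality proves (i).

*(ii)* Split the judges into $m=K/2$ left judges and $m$ right judges. Put

$$c=S/K^{3/4}\to0,\qquad \tau=\sqrt S/m=2\sqrt c\,K^{-5/8},\qquad L=\lceil K^{1/4}\rceil.$$

Below, $C$ denotes absolute constants. In both constructions, all cases have law $P_*$ except the left judge's cases in cells that pair a left judge with a right judge.

In the first population those cases have law $P_+=P_*+\tau\nu_+$. The first stage is additive, with $a_j=\tau$ on the left and $a_j=0$ on the right. The effect can be taken to be identically one, and the concentration is $m^2\tau^2=S$.

For the mixture, draw independent labels. Each left judge $j$ gets $u_j$ uniform on $\{1,\dots,L\}$, and each right judge $k$ gets $v_k$ uniform on $\{0,\dots,L\}$. Their leniency indices are $u_j-1/2$ and $v_k$. Condition on the event $\mathcal E$ that no label is shared by more than $2m/L$ left judges. By Chebyshev's inequality and a union bound, $P(\mathcal E)\ge1-L^2/m\to1$.

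Define

$$\alpha(u,v)=(L+1)1\{v=u-1\},\qquad \beta(u,v)=(L+1)1\{v=u\}.$$

In the two cells of the pair $(j,k)$, give the left judge's cases the law

$$P_*+\tau\{2\alpha(u_j,v_k)\,\nu_0-\beta(u_j,v_k)\,\nu_-\}.\tag{A.8}$$

This is a probability distribution for large $K$, since $\tau L\to0$. Where $\alpha>0$, the left judge is more lenient and the compliers have effect zero. Where $\beta>0$, the right judge is more lenient and the compliers have effect $-1$. So every population in the mixture is monotone and can be given $\rho_i\le0$ for all $i$.

The law (A.8) differs from $P_+$ by $\tau(f\nu_++g\nu_-)$, where $f=\alpha-1$ and $g=\alpha-\beta$. For every $u$,

$$E_vf=E_vg=0,\qquad E_vf^2=L,\qquad E_vg^2=2(L+1).\tag{A.9}$$

The average $\bar f(v)=E_uf$ equals $1/L$ for $v<L$ and $-1$ for $v=L$. The average $\bar g(v)=E_ug$ equals $(1+1/L)(1\{v=0\}-1\{v=L\})$. Hence

$$E_v\bar f^2=1/L,\qquad E_v\bar g^2\le4/L.\tag{A.10}$$

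The measures $\nu_+$ and $\nu_-$ have disjoint supports. Also $\sum\nu_-^2/P_+=8$, and $c_+=\sum\nu_+^2/P_+\le9$ for large $K$. Let primes denote an independent copy of the labels, and define

$$F_j(v,v')=c_+f(u_j,v)f(u_j',v')+8\,g(u_j,v)g(u_j',v'),\qquad F=\sum_jF_j.$$

The divergence of the mixture from the first population satisfies

$$1+\chi^2=E\prod_{j,k}\{1+\tau^2F_j(v_k,v_k')\}^2\le E\Big[\big(E_{v,v'}e^{2\tau^2F}\big)^m\Big].$$

Here I used that each term in braces is an integral of a product of likelihood ratios, hence nonnegative, and that the right labels are independent.

On $\mathcal E$, we have $\sum_j|f(u_j,v)|\le5m$ and $\sum_j|g(u_j,v)|\le8m$, while $|f|$ and $|g|$ are at most $L+1$. So $2\tau^2|F|\le C\tau^2mL\le Cc\le1$ for large $K$. By (A.9), $E_{v,v'}F=0$. Let $\|\cdot\|$ be the $L^2$ norm in $(v,v')$. Using $e^x\le1+x+x^2$ for $|x|\le1$, and then removing the conditioning,

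$$1+\chi^2\le P(\mathcal E)^{-2}E\exp(4m\tau^4\|F\|^2)=P(\mathcal E)^{-2}E\exp\big(32c^2\|F\|^2/K^{3/2}\big).\tag{A.11}$$

In the last expectation the $F_j$ are independent. By (A.9), $\|F_j\|\le CL$, and by (A.10), $\|EF_j\|\le C/L$. Therefore

$$E\|F\|\le C(m/L+\sqrt m\,L)\le CK^{3/4}.$$

Changing one pair $(u_j,u_j')$ changes $\|F\|$ by at most $CL$. The bounded differences inequality (McDiarmid, 1989) then gives

$$P\big(\|F\|>E\|F\|+t\big)\le\exp\{-t^2/(CmL^2)\}\le\exp\{-t^2/(CK^{3/2})\}.$$

So $\|F\|/K^{3/4}$ is sub-Gaussian uniformly in $K$. Since $c\to0$, the right side of (A.11) tends to one. ∎
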